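\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\title[Tunneling for the Klein--Gordon operator]{Tunneling for the Klein--Gordon operator through a barrier higher than the rest energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We consider the semiclassical operator $\sqrt{1-h^2\Delta}-1+V$ on $\R^d$, where $V$ is a symmetric double well whose barrier may exceed the rest energy. We prove an asymptotic formula, with explicit constant, for the splitting of the two lowest eigenvalues. A nondegenerate minimal Agmon geodesic of length $S$ that passes $m$ times, transversally, through $\{V>1\}$ contributes a term of exact order $h^{(m+1)/2}e^{-S/h}$. This solves the high barrier problem, which remained open after the work of Helffer and Parisse and was treated formally by Servat in dimension one.
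\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
This paper is concerned with the distance between the two lowest eigenvalues of the semiclassical Klein--Gordon (or pseudo-relativistic) operator
$$P=\sqrt{1-h^2\Delta}-1+V(x),\qquad x\in\R^d,$$
where $V\ge0$ is a symmetric double well. We find its leading term as $h\to0_+$ when the barrier between the wells is higher than the rest energy $1$.

For Schr\"odinger operators the answer is classical (see \cite{Ha,HS,Si,DS}). If the wells and the minimal Agmon geodesics between them are nondegenerate, the splitting is asymptotic to $Ch^{1/2}e^{-S/h}$, where $S$ is the Agmon distance between the wells. One proves this by continuing a WKB solution $ae^{-\varphi/h}$ from each well along the geodesics.

For $P$ the eikonal equation is $\sqrt{1-|\nabla\varphi|^2}=1-V$. It has no solution where $V>1$, because the imaginary momentum reaches the branch point of the symbol on $\{V=1\}$. Beyond this surface the rate of decay is that of the integral kernel of the operator. The same saturation governs the decay of eigenfunctions at infinity (see \cite{CMS,KL,KSS}).

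Helffer--Parisse \cite{HP} study the semiclassical decay of the eigenfunctions of $P$ and obtain the analogue of the Schr\"odinger formula for a low barrier. Servat \cite{Se1,Se2} takes up the high barrier in dimension one. A formal computation leads there to a conjecture for the splitting, which is supported by numerical evidence. Tunneling formulas are known for other non-local operators, for instance in Klein--Rosenberger \cite{KR} and Duraffour--Raymond \cite{DR}, but in those problems the tunneling path does not reach a singularity of the symbol. To our knowledge, no asymptotic formula has been proved for a high barrier, even when $d=1$.

Here we treat every dimension and any number of passages through $\{V>1\}$. A minimal geodesic crosses this region along straight segments. We show that each segment $[b,b']$ multiplies the usual expression for the splitting by
\begin{equation}\label{eq:factor}
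T(b,b')=\left(\frac{2\pi h}{\kappa(b)\,\kappa(b')\,|b'-b|^3}\right)^{1/2},
\end{equation}
where $\kappa$ is the absolute value of the derivative of $V$ along the segment. In particular, for a single high barrier the prefactor has order $h$, and among geodesics of equal length those with the fewest segments dominate. Our argument is independent of the formal computation in \cite{Se1,Se2}, and we have not compared our formula with the expression proposed there.

In the proof we follow the one-well ground state along a geodesic. We show that, to leading order, it crosses $[b,b']$ by a single application of the integral kernel. This is a form of the principle of one big jump, which also underlies \cite{KL}. The error is controlled by Agmon estimates whose weight resolves a layer of width $h^{1/3}$ at $b$ and $b'$. In these layers we use a WKB solution of the heat equation for $P$, which turns out to be smooth in the square root of time. The connection coefficient is then a Laplace integral of the product of two solutions decaying in opposite directions. Ashida \cite{As} computes a coefficient of order $h^{1/2}$ in this way at a level crossing inside a barrier. The analysis near the wells and the reduction to an interaction coefficient follow Helffer--Sj\"ostrand \cite{HS}.

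Sect.~\ref{sec:res} contains the assumptions and the main theorem. In Sect.~\ref{sec:pre} we study the Agmon distance and the action of the square root on WKB functions. The weighted estimates are proved in Sect.~\ref{sec:est}, and the approximate solutions are constructed in Sect.~\ref{sec:sol}. We connect them along a geodesic in Sect.~\ref{sec:con} and deduce the theorem in Sect.~\ref{sec:end}.

\section{Assumptions and results}\label{sec:res}
Let $d\geq1$. We write
$$A=(1-h^2\Delta)^{1/2},\qquad W=1-V,\qquad W_\pm=\max\{\pm W,0\},$$
so that $P=A-W$, defined by its quadratic form.

\medskip\noindent
\textbf{Assumption (A1)} $V\in C^\infty(\R^d)$ is nonnegative and $\liminf_{|x|\to\infty}V>0$. It has exactly two zeros $x_L,x_R$, at which its Hessian $V''$ is positive definite. It is invariant under an isometric involution $\iota$ of $\R^d$ that exchanges $x_L$ and $x_R$.

\medskip
The Agmon metric of $P$ is $n^2dx^2$, where
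$$n=(1-W_+^2)^{1/2}.$$
Let $\varphi_L,\varphi_R$ be the distances to $x_L,x_R$ in this metric, and set
$$S=\varphi_L(x_R),\qquad \rho=\varphi_L+\varphi_R-S\geq0.$$
An \emph{instanton} is a minimal geodesic from $x_L$ to $x_R$. By a point of an instanton we mean a point other than the wells.

\medskip\noindent
\textbf{Assumption (A2)} There are finitely many instantons. At each point $p$ of an instanton where $V(p)=1$, the derivative of $V$ along the Euclidean unit tangent is nonzero. We denote its absolute value by $\kappa(p)$.

\medskip
The metric is Euclidean in $\{V\ge1\}$. Hence an instanton $\gamma$ meets this set in a finite number $m(\gamma)\ge0$ of disjoint segments $[b,b']$, with $b$ preceding $b'$. We call them \emph{chords}, and we call their endpoints \emph{crossing points}. Lemma~\ref{lem:geo} shows that $\varphi_L$ and $\varphi_R$ are $C^2$ near each point of $\gamma$.

\medskip\noindent
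\textbf{Assumption (A3)} At each point of each instanton, the restriction $\rho''_\perp$ of $\rho''$ to the normal hyperplane is positive definite.

\medskip
This is the usual nondegeneracy condition. It is void if $d=1$, and determinants on the normal hyperplane are then equal to $1$.

Put $e_0=\frac12\operatorname{tr}\big(V''(x_L)^{1/2}\big)$. For $j=L,R$ we define $\alpha_j>0$ on $\gamma$ by the ordinary differential equation
\begin{equation}\label{eq:alpha}
2\nabla\varphi_j\cdot\nabla\alpha_j+(\Delta\varphi_j-2e_0W_+)\alpha_j=0,\qquad
\lim_{x\to x_j}\alpha_j=\frac{(\det V''(x_j))^{1/8}}{\pi^{d/4}}.
\end{equation}
We shall see that the positive number
\begin{equation}\label{eq:C}
C_\gamma=2(2\pi)^{(d-1)/2}\,n\,\alpha_L\alpha_R\,(\det\rho''_\perp)^{-1/2}
\end{equation}
is the same at all points of $\gamma$.

\begin{thm}\label{main}
Suppose (A1)--(A3), and let $E_1\le E_2$ be the two lowest eigenvalues of $P$. There is $N>0$ such that, as $h\to0_+$,
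$$E_2-E_1=\big(1+\cO(h^{1/2}|\log h|^N)\big)\,h^{1/2}e^{-S/h}\sum_\gamma C_\gamma\prod_{[b,b']\subset\gamma}T(b,b').$$
The sum is over the instantons, the product is over the chords of $\gamma$, and $T$ is given by \eqref{eq:factor}. Thus the splitting has exact order $h^{(m+1)/2}e^{-S/h}$, where $m=\min_\gamma m(\gamma)$.
\end{thm}

\begin{cor}\label{cor}
Let $d=1$ and let $V$ be even and satisfy (A1), with wells $\pm x_*$, $x_*>0$. Suppose that $\{V\geq1\}\cap[-x_*,x_*]=[-b,b]$ with $b>0$, and that $V>1$ on $(-b,b)$ and $V'(b)\ne0$. Set $\Omega=V''(x_*)^{1/2}$ and
$$S=2b+2\int_b^{x_*}n\,dx,\qquad
\Lambda=\lim_{\epsilon\to0_+}\epsilon\exp\Big(\Omega\int_b^{x_*-\epsilon}\frac{1-V}{n}\,dx\Big),$$
where $n=\sqrt{V(2-V)}$. Then
$$E_2-E_1=\frac{\Lambda}{|V'(b)|}\Big(\frac{\Omega}{b}\Big)^{3/2}h\,e^{-S/h}\big(1+\cO(h^{1/2}|\log h|^N)\big).$$
\end{cor}

\begin{rem}
Every $m$ occurs in every dimension. Take $V=V_1(x_1)+|x'|^2$, where $V_1$ is an even double well that crosses the value $1$ transversally $2m$ times between its zeros. The only instanton is then the segment joining the wells. The theorem does not cover instantons tangent to $\{V=1\}$, such as a one dimensional barrier of height exactly $1$.
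\end{rem}

\section{Some preliminaries}\label{sec:pre}
All functions are real, and $\|\cdot\|$ is the $L^2$ norm. Neighborhoods, cutoff functions and positive constants $c,C$ do not depend on $h$. We set $\ell=|\log h|$ and write $X\lesssim Y$ for $X\le C\ell^CY$. We also put
$$\varphi=\varphi_L,\qquad \varphi^*=\min\{\varphi,2S\},\qquad
\Phi=\tfrac12(\varphi_L-\varphi_R+S)=\varphi-\tfrac12\rho .$$
Then $0\le\Phi\le S$ and $|\nabla\Phi|\le n$ almost everywhere. Moreover $\Phi\le\varphi^*$, with equality only at the wells and on the instantons. We parametrize an instanton by $s\in[0,S]$ so that $\Phi(\gamma(s))=s$.

\subsection{The Agmon distance}
\begin{lem}\label{lem:geo}
The function $\varphi$ is smooth near $x_L$, and $\varphi''(x_L)=V''(x_L)^{1/2}$. Distinct instantons meet only at the wells. Near each point of an instanton, $\varphi$ is $C^2$ and its restrictions to $\{W\geq0\}$ and $\{W\le0\}$ have smooth extensions. The analogous statements hold for $\varphi_R$.
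\end{lem}
\begin{proof}
Near $x_L$ the metric is the Agmon metric of the smooth potential $2V-V^2$, so the first assertion is the standard one (see \cite[Chapters 3 and 6]{DS}). Away from the wells, $n$ is positive and locally $C^{1,1}$. Hence minimal curves can be parametrized as solutions of
\begin{equation}\label{eq:ray}
\dot x=\xi,\qquad\dot\xi=-W_+\nabla W,\qquad|\xi|=n.
\end{equation}
Also, $\varphi$ is locally semiconcave there, and the final momentum of a minimal curve from $x_L$ to $y$ is a supergradient of $\varphi$ at $y$ (see \cite{CS}). Minimal curves have no corners and the vector field in \eqref{eq:ray} is locally Lipschitz. This gives the second assertion.

Let $x\in\gamma$ have momentum $\xi$. The semiconcave function $\varphi$ lies above the semiconvex function $S-\varphi_R$ and touches it at $x$. Therefore
$$\varphi(y)=\varphi(x)+\xi\cdot(y-x)+\cO(|y-x|^2).$$
Testing the supergradient inequality at $y$ on points at distance $|y-x|$ from $y$, we see that every supergradient $\xi_y$ at $y$ satisfies
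\begin{equation}\label{eq:super}
|\xi_y-\xi|\le C|y-x|.
\end{equation}

Choose $x_1\in\gamma$ close to $x_L$. Let $\mathcal L$ be the image of the graph of $\nabla\varphi$ near $x_1$ under the flow \eqref{eq:ray}, taken at the time that carries $x_1$ to $x$. The vector field is continuous and piecewise smooth, and the trajectories cross $\{W=0\}$ transversally. So the flow is $C^1$ near this trajectory, and $\mathcal L$ is a $C^1$ manifold of dimension $d$.

By \eqref{eq:super}, a minimal curve ending at $y$ close to $x$ passes close to $x_1$, where its momentum is $\nabla\varphi$. Its endpoint $(y,\xi_y)$ thus lies on $\mathcal L$. Letting $y$ tend to $x$ from any direction and using \eqref{eq:super} again, we see that the tangent space of $\mathcal L$ at $(x,\xi)$ projects onto $\R^d$. Hence $\mathcal L$ is locally the graph of a $C^1$ map, which must be $\nabla\varphi$. Finally, the flow is a composition of smooth flows with smooth hitting times of $\{W=0\}$. This gives the smoothness on each side of that surface.
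\end{proof}

We call the gradient lines of $\varphi$ \emph{rays}; they solve \eqref{eq:ray}. Near $\gamma$ the eikonal equations give
\begin{equation}\label{eq:eik}
\nabla\Phi\cdot\nabla\rho=0,\qquad|\nabla\Phi|^2=n^2-\tfrac14|\nabla\rho|^2 .
\end{equation}
On $\gamma$ we have $\nabla\Phi=\nabla\varphi_L=-\nabla\varphi_R$, so \eqref{eq:alpha} gives $\nabla\Phi\cdot\nabla\log(\alpha_L\alpha_R)=-\Delta\Phi$. Along $\gamma$, the differential of the flow of $\nabla\Phi$ therefore preserves the density $\alpha_L\alpha_R\,dx$, the vector $\nabla\Phi$ of length $n$, and the quadratic form $\rho''$. It follows that \eqref{eq:C} is constant. It also follows that (A3) need only be checked at one point of each instanton.

For a chord $[b,b']$, let $z(x)$ be the component of $x-b$ orthogonal to it, and set
$$\Gamma(x)=|z(x)|^2+W_+(x)^3 .$$

\begin{lem}\label{lem:gap}
For each $\delta>0$ there are $c_0>0$ and a convex neighborhood $\cN$ of $[b,b']$ such that
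$$|x-y|-|\Phi(x)-\Phi(y)|\ge c_0(\Gamma(x)+\Gamma(y))\qquad(x,y\in\cN,\ |x-y|\ge\delta).$$
\end{lem}
\begin{proof}
By \eqref{eq:eik}, the left-hand side is at least the integral of $\frac12W_+^2+\frac18|\nabla\rho|^2$ over $[x,y]$. As $W$ is Lipschitz on $\cN$, the first term gives $c(W_+(x)^3+W_+(y)^3)$. If $\cN$ is thin enough, (A3) gives $|\nabla\rho|\ge c|z|$ on the middle third of $[x,y]$. Since $z$ is affine, the integral of $|z|^2$ over this third is at least $c(|z(x)|^2+|z(y)|^2)$.
\end{proof}

The rays near a chord are straight in $\{W\le0\}$. Continuing them straight beyond this set, we obtain a smooth solution $\varphi^0$ of $|\nabla\varphi^0|=1$ near $b'$, equal to $\varphi$ where $W\le0$. The straight ray through $y$ meets $\{W=0\}$ at a point $\hat y$ near $b$, and $\varphi^0(y)=\varphi(\hat y)+|y-\hat y|$. By Lemma~\ref{lem:gap},
\begin{equation}\label{eq:phi0}
\varphi^0\ge\varphi,\qquad\varphi^0\geq\Phi+c_0\Gamma\qquad\text{near }b'.
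\end{equation}
Let $D=|b'-b|$ and $H=\varphi''_\perp(b)$. At distance $t$ from $b$ on the chord, $\varphi''_\perp=H(1+tH)^{-1}$. This stays bounded, so $1+DH$ is positive definite, and \eqref{eq:alpha} gives
\begin{equation}\label{eq:free}
\alpha_L(b')=\alpha_L(b)\det(1+DH)^{-1/2}.
\end{equation}

\subsection{The operator $A$}
We have (see \cite[Sections 7.11 and 7.12]{LL})
$$Av(x)=v(x)+\mathrm{p.v.}\!\int K(x-y)(v(x)-v(y))\,dy,\qquad
K(x)=\frac{2h\,K_{(d+1)/2}(|x|/h)}{(2\pi h|x|)^{(d+1)/2}},$$
where $K_{(d+1)/2}$ is the modified Bessel function. Thus $Av=-K*v$ outside $\supp v$. We have $K(x)\le Ch|x|^{-d-1}$, and
\begin{equation}\label{eq:K}
K(x)=h(2\pi h)^{-d/2}|x|^{-(d+2)/2}e^{-|x|/h}\big(1+\cO(h/|x|)\big)\qquad(|x|\ge h).
\end{equation}

For $\chi\in C_c^\infty$, the commutator $[A,\chi]$ has kernel $K(x-y)(\chi(x)-\chi(y))$. Its norm is $\cO(h)$, because $(1+h^2|\xi|^2)^{1/2}$ has Lipschitz constant $h$. By Schur's test its part with $|x-y|>h$ is $\cO(h)$, and hence so is its part with $|x-y|\le h$. Conjugation by $e^{\Psi/h}$, where $|\nabla\Psi|\le1$, changes the kernel of the latter part by $\cO(|x-y|^{1-d})$. Therefore
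\begin{equation}\label{eq:comm}
e^{\Psi/h}[A,\chi]e^{-\Psi/h}=\mathcal C+\cO_{L^2\to L^2}(h),
\end{equation}
where the kernel of $\mathcal C$ is bounded by $C|x-y|K(x-y)e^{(\Psi(x)-\Psi(y))/h}\mathbf 1_{\{|x-y|>h\}}$.

The next lemma describes the action of $A$ on a WKB function, uniformly as the momentum approaches the branch point.

\begin{lem}\label{lem:wkb}
Let $f$ and $a$ range over bounded subsets of $C^\infty(\overline{B(p,21\delta)})$ and $C_c^\infty(B(p,\delta))$. Suppose that $q=(1-|\nabla f|^2)^{1/2}$ satisfies $q\ge c\tau$, and that $q^2$ and all its derivatives are $\cO(\tau^2)$, where $0<\tau\le1$. There is $C_*$ such that for $\tau^2\geq C_*h$ and every $N\ge1$,
$$e^{f/h}A(ae^{-f/h})=\sum_{j<N}h^jA_ja+\cO(h^N\tau^{1-2N})\quad\text{uniformly on }B(p,2\delta).$$
Here the $A_j$ are differential operators independent of $h$, and
$$A_0=q,\qquad A_1=Y\cdot\nabla+\tfrac12\dv Y,\qquad Y=\nabla f/q .$$
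\end{lem}
\begin{proof}
We may assume $f(p)=0$. We first extend $f$ from $B(p,2\delta)$ to $\R^d$. Take a smooth $\vartheta$ with $\vartheta(t)=t$ for $|t|\le2\delta$, $|\vartheta|\le3\delta$ and $0\le\vartheta'\le1$. Take a smooth $g$ with $|\nabla g|\le1/2$, $g=-4\delta$ on $B(p,2\delta)$ and $g=4\delta$ outside $B(p,20\delta)$. Replace $f$ by a regularized maximum of $\vartheta(f)$ and $g$ which equals the maximum where they differ by at least $\delta$. Its gradient is a convex combination of their gradients. So $f$ is unchanged on $B(p,2\delta)$, is bounded in $C^2(\R^d)$, and satisfies $q\ge c\tau$ everywhere.

We use the formula $A=\frac2\pi\int_0^\infty(1-\lambda^2(A^2+\lambda^2)^{-1})\,d\lambda$. We have
$$L_\lambda:=e^{f/h}(A^2+\lambda^2)e^{-f/h}=q_\lambda+Q,$$
where $q_\lambda=q^2+\lambda^2$ and $Q=h(2\nabla f\cdot\nabla+\Delta f)-h^2\Delta$. The operator $L_\lambda^{-1}$ has a positive kernel, and $L_\lambda1\ge c(\tau^2+\lambda^2)$ if $C_*$ is large. Hence its norm on $L^\infty$ is at most $C(\tau^2+\lambda^2)^{-1}$. In the identity
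$$L_\lambda^{-1}a=\sum_{j<N}(-1)^jq_\lambda^{-1}(Qq_\lambda^{-1})^ja+(-1)^NL_\lambda^{-1}(Qq_\lambda^{-1})^Na,$$
the last term is therefore $\cO(h^N(\tau^2+\lambda^2)^{-N-1})$. Its integral against $\lambda^2d\lambda$ is $\cO(h^N\tau^{1-2N})$. Collecting powers of $h$ in the other terms gives the expansion. The formula for $A_1$ follows from
$$q_\lambda^{-1}(2\nabla f\cdot\nabla+\Delta f)(q_\lambda^{-1}a)=2q_\lambda^{-2}\nabla f\cdot\nabla a+a\dv(q_\lambda^{-2}\nabla f)$$
and $\frac2\pi\int_0^\infty\lambda^2q_\lambda^{-2}d\lambda=1/(2q)$.
\end{proof}

Suppose that $a\in C_c^\infty$ is supported in an open subset of $\{W>0\}$ where $\varphi$ is smooth. A partition of unity gives, uniformly on $\R^d$,
\begin{equation}\label{eq:reg}
e^{\varphi/h}P(ae^{-\varphi/h})=\sum_{1\le j<N}h^jA_ja+\cO(h^N),\qquad Y=\nabla\varphi/W .
\end{equation}
Indeed, $\varphi(x)-\varphi(y)\le|x-y|-c$ if $y\in\supp a$ and $|x-y|\ge\delta$. So by \eqref{eq:K} each piece contributes $\cO(e^{-c/h})$ outside its ball $B(p,2\delta)$. For $a=W^{1/2}\alpha$, the transport equation $A_1a=e_0a$ is the equation in \eqref{eq:alpha}.

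\section{Weighted estimates}\label{sec:est}
\subsection{The one-well operator}
\begin{lem}\label{lem:agmon}
If $\Psi$ is bounded and Lipschitz with $|\nabla\Psi|\le1$, and $v\in H^{1/2}(\R^d)$, then
$$\langle Av,e^{2\Psi/h}v\rangle\ge\int(1-|\nabla\Psi|^2)^{1/2}e^{2\Psi/h}v^2\,dx .$$
\end{lem}
\begin{proof}
We use the familiar extension to a half-space (cf.\ \cite{CaSi}). The function $u(x,y)=e^{-yA/h}v(x)$, $y>0$, belongs to $H^1$ and solves $h^2\Delta_{x,y}u=u$, with $-h\partial_yu=Av$ at $y=0$. Put $Z=e^{\Psi/h}u$ and $q=(1-|\nabla\Psi|^2)^{1/2}$. By Green's formula the left-hand side equals
$$h^{-1}\iint(h^2|\nabla_{x,y}Z|^2+q^2Z^2)\,dx\,dy\ge-\iint2qZ\partial_yZ\,dx\,dy=\int qZ(x,0)^2dx.\qedhere$$
\end{proof}

We shall use weights with $|\nabla\Psi|\le(1-\eta)n$, where $0<\eta\le1$. For these, $1-|\nabla\Psi|^2\geq W_+^2+\eta n^2$, and hence
\begin{equation}\label{eq:pot}
(1-|\nabla\Psi|^2)^{1/2}-W\ge W_-+\max\Big\{\frac{\eta n^2}2,\ \frac{\eta n^2}{2W_++\sqrt\eta}\Big\}.
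\end{equation}

Fix $0<\epsilon<S/10$ such that $W>0$ on $\{\varphi_R\le3\epsilon\}$. Choose $0\le G_R\in C_c^\infty(\{\varphi_R<\epsilon\})$ with $G_R(x_R)>0$, and set $G_L=G_R\circ\iota$ and $P_L=P+G_R$.

\begin{lem}\label{lem:harm}
There is $c>0$ such that, for small $h$, the spectrum of $P_L$ below $(e_0+c)h$ is one simple eigenvalue $E=e_0h+o(h)$. The spectrum of $P$ below $(e_0+c)h$ consists of two eigenvalues, counted with multiplicity. Moreover, for $0<s\le2S$ and $v$ in the domain of $P_L$,
\begin{equation}\label{eq:rough}
\|e^{\min\{\varphi,s\}/h}v\|\le Ch^{-C}\big(\|v\|+\|e^{\min\{\varphi,s\}/h}(P_L-E)v\|\big).
\end{equation}
\end{lem}
\begin{proof}
The first part is the harmonic approximation. After the substitution $x=x_L+h^{1/2}y$, the form of $P_L/h$ is bounded below by
$$c\int\min\{|\xi|^2,h^{-1}\}|\hat v|^2d\xi+c\int\min\{|y|^2,h^{-1}\}v^2dy.$$
So normalized sequences of bounded energy are precompact in $L^2$ as $h\to0$. By Fatou's lemma, their energies are asymptotically at least the energy of the limit for $-\frac12\Delta+\frac12V''(x_L)y\cdot y$. On $C_c^\infty$ the forms converge. Hence the min-max values of $P_L/h$ converge to the eigenvalues of this oscillator. For $P$ we obtain two copies of the oscillator by a quadratic partition of unity, whose localization error is at most $C\int|x|^2K(x)dx=\cO(h^2)$.

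For \eqref{eq:rough}, take $\eta(t)=\min\{1,C_1h/t\}$ and $\Psi=\int_0^{\min\{\varphi,s\}}(1-\eta(t))dt$. Then $\Psi=\min\{\varphi,s\}+\cO(h\ell)$. Since $n^2+G_R\ge c\varphi^*$, \eqref{eq:pot} shows that for large $C_1$,
$$(1-|\nabla\Psi|^2)^{1/2}-W+G_R-E\geq h\qquad\text{where }\varphi\ge C_1h.$$
Elsewhere $\Psi=0$ and the left-hand side is at least $-E$. Now apply Lemma~\ref{lem:agmon} and the Cauchy--Schwarz inequality.
\end{proof}

We say that a family $v=v_h$ is \emph{tame} if $\|e^{\varphi^*/h}v\|=\cO(h^{-C})$. The normalized ground state $\psi_L$ of $P_L$ is tame by \eqref{eq:rough}. If $v$ is tame, so is $[A,\chi]v$, by \eqref{eq:comm} and \eqref{eq:K}.

\subsection{Estimates along an instanton}
Let $r(x)$ be the minimum of $1$ and the distance from $x$ to the set of crossing points. We define
$$\omega=W_-+\frac h{(r+h^{1/3})^2},\qquad\nu=h^{(d+1)/4}.$$
Thus $\omega$ has order $h$ near a point where $W>0$, and order $1$ near a point where $W<0$.

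Let $\mu$ be a power of $h$. We write $v=\cO_\pm(\mu)$ at $x$ if
$$\|\omega^{\pm1/2}e^{\Phi/h}v\|_{L^2(\cN)}\lesssim\mu$$
for some neighborhood $\cN$ of $x$. We say that $v$ is \emph{negligible} at $x$ if $\|e^{\Phi/h}v\|_{L^2(\cN)}=\cO(e^{-c/h})$. If one of these properties holds at each point of a compact set, the estimate holds on a neighborhood of that set. A tame family is negligible wherever $\Phi<\varphi^*$. By (A3), $e^{-\varphi/h}=\cO_+(\nu)$ and $he^{-\varphi/h}=\cO_-(\nu)$ at the points of $\gamma\cap\{W>0\}$.

\begin{lem}\label{lem:int}
Let $p$ be an endpoint of a chord, and let $X$ be a continuous map with $|X(x)-x|\le C\tau$, where $\tau\ge0$ is small. On a small ball $B$ centered at $p$,
$$\int_B\omega(X(x))^{-1}e^{-c\Gamma(x)/h}dx\lesssim h^{(d-1)/2}(1+\tau^3/h).$$
\end{lem}
\begin{proof}
By (A2), $w=W(x)$ and $z$ are coordinates near $p$. The integrand is $\cO(h^\infty)$ unless $|z|\le h^{1/2}\ell$ and $w\le h^{1/3}\ell$. Let $k=C_1(\tau+h^{1/3}\ell)$ with $C_1$ large. In the remaining region, $\omega(X)^{-1}\le Ck^2/h$ if $|w|\le k$, and $\omega(X)\ge|w|/2$ if $w<-k$. The integral in $w$ is thus $\cO(k^3/h+\ell)$.
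\end{proof}

We set $J(x)=[b,x]$ if $x$ lies on a chord $[b,b']$, and $J(x)=\{x\}$ for every other $x\in\R^d$. These are the points from which $x$ can be reached by a jump with no exponential loss.

\begin{lem}\label{lem:comm}
Let $v$ be tame and $\chi\in C_c^\infty$.

(i) If $v$ vanishes near $J(x)$, then $Av$ is negligible at $x$. If $\chi$ is constant near $J(x)$, then $[A,\chi]v$ is negligible at $x$.

(ii) Suppose that $\chi$ is constant near each crossing point, that $x\in\gamma$, and that $v=\cO_+(\mu)$ on $J(x)$. Then at $x$,
$$[A,\chi]v=\begin{cases}\cO_-(\mu)&\text{if }W(x)>0,\\ \cO_-(h^{1/2}\mu)&\text{if }W(x)\le0.\end{cases}$$
\end{lem}
\begin{proof}
(i) We have $\Phi(x)\le\varphi^*(y)+|x-y|$. If equality holds with $y\ne x$, then $n=1$ on $[y,x]$ and this oriented segment is part of an instanton, so $y\in J(x)$. Outside a neighborhood of $J(x)$ the inequality is therefore uniformly strict, and its defect grows linearly in $|y|$. This persists when $x$ is moved slightly. The first claim now follows from \eqref{eq:K}. The second follows by applying the first to $(\chi-\chi(x))v$.

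(ii) By (i), we may assume that $v$ is supported in an arbitrarily small neighborhood of $J(x)$. If $W(x)>0$, then $|\nabla\Phi|\le1-c$ near $x$. By Schur's test the operator \eqref{eq:comm} with $\Psi=\Phi$, restricted to a small ball, is $\cO(h)$. As $\omega$ has order $h$ there, the claim follows.

Let $x$ lie on a chord. Fix a small $\delta$ and let $\cN$ be as in Lemma~\ref{lem:gap}. We estimate $[A,\chi]v$ on $B(x,\delta)\cap\cN$. Write $v=v_1+v_2$ with $v_1=\mathbf 1_{B(x,2\delta)}v$. The weighted kernel that acts on $\omega^{1/2}e^{\Phi/h}v_2$ is bounded by
$$Ch^{1-d/2}\,\omega(x')^{-1/2}e^{-c_0\Gamma(x')/h}\,\omega(y)^{-1/2}e^{-c_0\Gamma(y)/h}.$$
Lemma~\ref{lem:int} with $\tau=0$ gives $\int_\cN\omega^{-1}e^{-2c_0\Gamma/h}\lesssim h^{(d-1)/2}$. So the Hilbert--Schmidt norm of this kernel is $\lesssim h^{1/2}$.

If $x$ is a crossing point, $\chi$ is constant on $B(x,2\delta)$ and $v_1$ contributes nothing. Otherwise $\omega$ has order $1$ on this ball. It then suffices to show that $\mathcal C$ in \eqref{eq:comm}, with $\Psi=\Phi$, is $\cO(h^{1/2})$ on $L^2(B(x,2\delta))$. Write $y=x'-t\theta$ with $|\theta|=1$, and let $\bar\xi$ be the mean of $\nabla\Phi$ on $[y,x']$. Since $|\bar\xi|\le1$,
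$$t-\Phi(x')+\Phi(y)=t(1-\theta\cdot\bar\xi)\ge\tfrac12t|\theta-\bar\xi|^2 .$$
The map $\theta\mapsto\bar\xi$ has Lipschitz constant at most $Ct\le1/2$. Hence $\{\theta:|\theta-\bar\xi|\le\lambda\}$ has diameter at most $4\lambda$, and
$$\int_{|\theta|=1}e^{-t|\theta-\bar\xi|^2/2h}d\theta\le C(h/t)^{(d-1)/2}\qquad(t\ge h).$$
By \eqref{eq:K}, the integral in $y$ of the absolute value of the kernel is at most $Ch^{1/2}\int_0^{4\delta}t^{-1/2}dt$. The same bound holds for the integral in $x'$, and Schur's test applies.
\end{proof}

The next estimate loses only a logarithm, and needs no information at the far end of the arc.

\begin{pro}\label{pro:prop}
Let $0<s_0<s_1<S$. Let $v\in H^{1/2}$ be tame and vanish near $\gamma([0,s_0])$, with $(P-E)v\in L^2_{\mathrm{loc}}$. If $(P-E)v=\cO_-(\mu)$ on $\gamma([s_0,s_1])$, then $v=\cO_+(\mu)$ on $\gamma([s_0,s_1])$.
\end{pro}
\begin{proof}
Let $\cN$ be a bounded neighborhood of the arc on which the assumed estimate holds, and whose closure avoids the wells and the other instantons. Choose $s_2>s_1$ and $\chi\in C_c^\infty(\cN)$ with $\chi=1$ near $\gamma([s_0,s_2])$. Put
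$$\eta(s)=C_1h+\frac h\ell\sum_p\frac1{|s-\Phi(p)|+h^{1/3}},\qquad
\Psi=\int_0^{\min\{\Phi,s_2\}}(1-\eta(s))\,ds,$$
where $p$ runs over the crossing points. Then $\Psi=\min\{\Phi,s_2\}+\cO(h)$ and $|\nabla\Psi|\le(1-\eta(\Phi))n$.

On $\cN$ we have $n\ge c$, $W_+\le Cr$ and $\eta(\Phi)\ge h\ell^{-1}(r+h^{1/3})^{-1}$. For large $C_1$, the first entry of the maximum in \eqref{eq:pot} is at least $2E$. The second is increasing in $\eta$, so it is at least $ch\ell^{-1}(r+h^{1/3})^{-2}$. Thus $(1-|\nabla\Psi|^2)^{1/2}-W-E\ge c\omega/\ell$ on $\cN$, and Lemma~\ref{lem:agmon} gives
$$\|\omega^{1/2}e^{\Psi/h}\chi v\|\le C\ell\,\big\|\omega^{-1/2}e^{\Psi/h}\big(\chi(P-E)v+[A,\chi]v\big)\big\|_{L^2(\supp\chi)}.$$

It remains to see that the commutator contributes $\cO(e^{-c/h})$. We have $[A,\chi]v=(1-\chi)Av-A((1-\chi)v)$, and $(1-\chi)v$ vanishes near $\gamma([0,s_2])$. By Lemma~\ref{lem:comm} (i), both terms are negligible on $\gamma([0,s_2])$. At every other point of $\supp\chi$ we have $\min\{\Phi,s_2\}<\varphi^*$, and there we use the tameness of $[A,\chi]v$.
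\end{proof}

\section{Approximate solutions}\label{sec:sol}
Let $x\in\gamma$ with $W(x)>0$, and let $k$ be a positive constant times a power of $h$. We say that $\psi_L$ \emph{has coefficient $k$ at $x$} if
\begin{equation}\label{eq:coef}
k^{-1}\psi_L=W^{1/2}\alpha_Le^{-\varphi/h}+\cO_+(h^{1/2}\nu)\quad\text{at }x .
\end{equation}
Here $\alpha_L$ is extended smoothly off $\gamma$. The choice of extension is irrelevant, because $\dist(\cdot,\gamma)e^{-\varphi/h}=\cO_+(h^{1/2}\nu)$.

\subsection{Solutions near the well}
\begin{lem}\label{lem:well}
We have $E=e_0h+\cO(h^2)$. With a suitable choice of sign, $\psi_L$ has coefficient $h^{-d/4}$ at all points of the instantons that are close to $x_L$.
\end{lem}
\begin{proof}
We argue as in \cite{HS}. The field $Y=\nabla\varphi/W$ vanishes at $x_L$. Its linearization there is the positive matrix $V''(x_L)^{1/2}$, and $\frac12\dv Y(x_L)=e_0$. Integration along the backward flow solves $Y\cdot\nabla u=g$ smoothly near $x_L$ whenever $g(x_L)=0$. Hence $A_1a_0=e_0a_0$ has a smooth positive solution equal to $W^{1/2}\alpha_L$ on the instantons. For the same reason, $(A_1-e_0)u=g$ is solvable whenever $g(x_L)=0$.

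Using \eqref{eq:reg}, we solve successively for $a\sim\sum h^ja_j$ and $\tilde E\sim h\sum h^je_j$. At each step $e_j$ is chosen to make the right-hand side vanish at $x_L$. Let $u=h^{-d/4}\chi ae^{-\varphi/h}$, with $\chi$ a cutoff near $x_L$. Then $\|u\|=1+\cO(h)$ by the normalization in \eqref{eq:alpha}. For small $s>0$ we also have $\|e^{\min\{\varphi,s\}/h}(P_L-\tilde E)u\|=\cO(h^\infty)$.

By the spectral gap in Lemma~\ref{lem:harm}, $E-\tilde E$ and $\|\psi_L-u/\|u\|\|$ are $\cO(h^\infty)$. Then \eqref{eq:rough} shows that $e^{\varphi/h}(\psi_L-u/\|u\|)$ is $\cO(h^\infty)$ in $L^2(\{\varphi<s\})$.
\end{proof}

\subsection{Solutions near a crossing point}\label{sub:layer}
Fix a chord $[b,b']$. We solve $(P-E)U\approx a_0e^{-f_0/h}$ near a point $p$, with error measured by a weight $\Psi$, in two cases:
\begin{itemize}
\item[(I)] $p=b$, $f_0(x)=|x-y|$ and $\Psi(x)=\Phi(y)+c_0\Gamma(y)-\Phi(x)$, where $y$ is a parameter near $b'$;
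\item[(II)] $p=b'$, $f_0=\varphi^0$ and $\Psi=\Phi$.
\end{itemize}
In both cases, by (A2), Lemma~\ref{lem:gap} and \eqref{eq:phi0}, we have near $p$
\begin{equation}\label{eq:data}
|\nabla f_0|=1,\qquad\nabla f_0\cdot\nabla W>0,\qquad|\nabla\Psi|\le n,\qquad f_0-\Psi\ge c_0\Gamma .
\end{equation}
In case (I) the phases and amplitudes below are smooth in $y$, and the estimates are uniform in $y$.

We first solve the eikonal equation of $h\partial_t+P$,
\begin{equation}\label{eq:HJ}
\partial_tf=q-W,\qquad q=(1-|\nabla f|^2)^{1/2},\qquad f|_{t=0}=f_0.
\end{equation}
Its squared form $(\partial_tf+W)^2+|\nabla f|^2=1$ has the smooth characteristic system
$$\dot x=\xi,\qquad\dot t=q,\qquad\dot\xi=-q\nabla W,\qquad\dot q=\xi\cdot\nabla W,\qquad\dot f=1-Wq .$$
We call its parameter $\sigma$, and start at $\sigma=0$ from $x=x_0$, $\xi=\nabla f_0(x_0)$, $t=q=0$ and $f=f_0(x_0)$. Along a characteristic,
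\begin{equation}\label{eq:cons}
q^2+|\xi|^2=1,\qquad q-W(x)=-W(x_0).
\end{equation}

We have $t=\frac12\sigma^2(\nabla f_0\cdot\nabla W)(x_0)+\cO(\sigma^3)$. So $\tau=\sqrt t$ extends from $\sigma\ge0$ to a smooth function of $(\sigma,x_0)$, and $(\sigma,x_0)\mapsto(\tau,x)$ is a local diffeomorphism. We obtain a solution $f$ of \eqref{eq:HJ} for small $t>0$. The functions $f$, $x_0$ and $q/\tau>0$ are smooth in $(\tau,x)$ up to $\tau=0$, and
\begin{equation}\label{eq:qt}
q\,\partial_tq=\nabla f_0\cdot\nabla W+\cO(\tau).
\end{equation}
If $W(x_0)=0$, then $q=W$ and the characteristic solves \eqref{eq:ray}. Let $X(t)$ be the characteristic with $x_0=p$. In case (II) it follows $\gamma$ forward from $b'$. In case (I) with $y=b'$ it follows $\gamma$ backward from $b$.

\begin{lem}\label{lem:excess}
If $\Psi_1$ is $C^1$ near $p$ and $|\nabla\Psi_1|\le n$, then
$$f(t,x)-\Psi_1(x)\ge f_0(x_0)-\Psi_1(x_0)+\tfrac12tW(x_0)^2 .$$
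\end{lem}
\begin{proof}
The $\sigma$-derivative of $f-\Psi_1$ is at least $1-Wq-n|\xi|$. We use \eqref{eq:cons}. Where $W\geq0$, this quantity equals $\frac12(q-W)^2+\frac12(|\xi|-n)^2\ge\frac12W(x_0)^2$. Where $W<0$, it is at least $\frac12q^2+|W|q\ge\frac12q|W(x_0)|$. Since $q\le1$ and $|W(x_0)|\le1$, it is at least $\frac12qW(x_0)^2$ in both cases. Finally, $q\,d\sigma=dt$.
\end{proof}

Fix a small $\delta>0$, put $B=B(p,2\delta)$, and let $a_0\in C_c^\infty(B(p,\delta/2))$. Lemma~\ref{lem:wkb} applies to $f(t,\cdot)$ for small $t\ge t_0:=C_*h$. Let $a$ solve
\begin{equation}\label{eq:tr}
\partial_ta+Y\cdot\nabla a+\tfrac12(\dv Y)a=e_0a,\qquad a|_{t=0}=a_0e^{-C_*W},\qquad Y=\nabla f/q .
\end{equation}
After multiplication by $2\tau$, this is an equation in $(\tau,x)$ with smooth coefficients. So $a$ is smooth in $(\tau,x)$. Fix $t_1>0$ so small that, for $t\le t_1$, $a(t,\cdot)$ is supported in $B(p,\delta)$ and $\partial_tq>0$ on $\overline B$. Let $\zeta$ be smooth, equal to $1$ for $t\le t_1/2$ and to $0$ for $t\geq t_1$. We define
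$$\theta_t=a(t,\cdot)e^{-f(t,\cdot)/h},\qquad U=\frac1h\int_{t_0}^{t_1}\zeta(t)\theta_t\,dt,\qquad\Theta=-\int\zeta'(t)\theta_t\,dt .$$
Since $\Gamma+W^2\geq c|x-p|^2$ near $p$, Lemma~\ref{lem:excess} and \eqref{eq:data} give
\begin{equation}\label{eq:gauss}
f(t,x)-\Psi(x)\ge c|x-X(t)|^2\qquad(x\in\overline B),
\end{equation}
uniformly for $t$ in compact subsets of $(0,t_1]$.

\begin{pro}\label{pro:layer}
On $B$ we have $(P-E)U=a_0e^{-f_0/h}-\Theta+R$, where
$$\|\omega^{-1/2}e^{\Psi/h}R\|_{L^2(B)}\lesssim\nu,\qquad\|e^{\Psi/h}\Theta\|\le C\nu .$$
\end{pro}
\begin{proof}
By Lemma~\ref{lem:excess}, the change of variables $x\mapsto x_0$ and Lemma~\ref{lem:int},
\begin{equation}\label{eq:norm}
\|\omega^{-1/2}e^{(\Psi-f(t,\cdot))/h}\|_{L^2(B)}\lesssim h^{(d-1)/4}(1+\tau^{3/2}h^{-1/2})\qquad(0\le t\le t_1).
\end{equation}
Lemma~\ref{lem:wkb} with $N=2$, together with \eqref{eq:HJ}, \eqref{eq:tr} and $E=e_0h+\cO(h^2)$, gives
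\begin{equation}\label{eq:rt}
R_t:=(h\partial_t+P-E)\theta_t=\cO(h^2\tau^{-3})e^{-f/h}\quad\text{on }B,\qquad t_0\le t\le t_1 .
\end{equation}
Integrating by parts in $t$, we get $(P-E)U=\theta_{t_0}-\Theta+h^{-1}\int_{t_0}^{t_1}\zeta R_t\,dt$. By \eqref{eq:norm}, the weighted norm of the last term is
$$\lesssim h^{(d-1)/4}\int_{\sqrt{t_0}}^{\sqrt{t_1}}h\tau^{-2}(1+\tau^{3/2}h^{-1/2})\,d\tau\le C\nu .$$
By \eqref{eq:HJ}, $f(t_0,\cdot)=f_0-C_*hW+\cO(h^{3/2})$. The initial condition in \eqref{eq:tr} therefore gives $\theta_{t_0}=(a_0+\cO(h^{1/2}))e^{-f_0/h}$. This error has weighted norm $\lesssim\nu$, by \eqref{eq:norm} with $t=0$.

Finally, $|X(t)-X(t')|\ge c|t-t'|$. So by \eqref{eq:gauss}, $e^{\Psi/h}\Theta$ is $\cO(h^{1/2})$ in $L^\infty$ and $\cO(h^{d/2})$ in $L^1$. Hence it is $\cO(\nu)$ in $L^2$.
\end{proof}

\section{Connection of the solutions}\label{sec:con}
We fix an instanton $\gamma$. The cutoff functions in this section are supported close to $\gamma$ and away from $\supp G_R$, and are constant near each crossing point. For such $\chi$ we have $(P-E)\chi\psi_L=[A,\chi]\psi_L$.

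\begin{lem}\label{lem:arc}
Let $0<s'<s_1<S-\epsilon$, and suppose that $W>0$ on $\gamma([s',s_1])$. If $\psi_L$ has coefficient $k$ at $\gamma(s')$, then it has coefficient $k$ on the whole arc.
\end{lem}
\begin{proof}
Take $s_0<s'$ so close to $s'$ that \eqref{eq:coef} holds on $\gamma([s_0,s'])$. Extend $W^{1/2}\alpha_L$ to a function $a\in C_c^\infty$ which solves $A_1a=e_0a$ near $\gamma([s_0,s_1])$, and put $u=ae^{-\varphi/h}$. By \eqref{eq:reg}, $(P-E)u=\cO_-(h\nu)$ on this arc.

Let $\chi=0$ near $\gamma([0,s_0])$ and $\chi=1$ near $\gamma([s',s_1])$. For $v=\chi(k^{-1}\psi_L-u)$, Lemma~\ref{lem:comm} gives
$$(P-E)v=[A,\chi](k^{-1}\psi_L-u)-\chi(P-E)u=\cO_-(h^{1/2}\nu)$$
on $\gamma([s_0,s_1])$. Now apply Proposition~\ref{pro:prop}.
\end{proof}

\begin{pro}\label{pro:jump}
Let $[b,b']$ be a chord of $\gamma$. If $\psi_L$ has coefficient $k$ at all points of $\gamma$ just before $b$, then it has coefficient $kT(b,b')$ at all points of $\gamma$ just after $b'$.
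\end{pro}
\begin{proof}
Put $\psi=k^{-1}\psi_L$.

(i) \emph{Bounds on the chord.} Let $\chi$ rise from $0$ to $1$ on a compact arc before $b$ where \eqref{eq:coef} holds, and equal $1$ near the rest of $\gamma$ up to $b'$. By Lemma~\ref{lem:comm}, $[A,\chi]\psi$ is $\cO_-(\nu)$ on that arc and negligible from there to $b'$. Proposition~\ref{pro:prop} gives
\begin{equation}\label{eq:ap1}
\psi=\cO_+(\nu)\quad\text{on }[b,b'].
\end{equation}
Next let $\chi$ rise on a compact part of $(b,b')$, arbitrarily close to $b$. By \eqref{eq:ap1} and Lemma~\ref{lem:comm} (ii), $[A,\chi]\psi=\cO_-(h^{1/2}\nu)$ on the chord. Hence
\begin{equation}\label{eq:ap2}
\psi=\cO_+(h^{1/2}\nu)\quad\text{at each point of }(b,b'].
\end{equation}

(ii) \emph{The jump from $b$.} Take $\delta$ so small that the estimate \eqref{eq:ap1} holds on $B=B(b,2\delta)$. Let $\chi_1\in C_c^\infty(B(b,\delta/2))$ equal $1$ near $b$, and set $g=K*(\chi_1\psi)$. We claim that there is a smooth function $\beta$ such that
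\begin{equation}\label{eq:g}
g=h\beta e^{-\varphi^0/h}+\cO_-(h\nu)\quad\text{at }b'.
\end{equation}

We use case (I) of Sect.~\ref{sub:layer} with $a_0(x)=\chi_1(x)|x-y|^{-(d+2)/2}$. Put $Z(y)=e^{-(\Phi(y)+c_0\Gamma(y))/h}$. By \eqref{eq:ap1}, for any $v$,
\begin{equation}\label{eq:pair}
\Big|\int_B\psi v\,dx\Big|\lesssim\nu Z(y)\,\|\omega^{-1/2}e^{\Psi/h}v\|_{L^2(B)} .
\end{equation}
In this step, $\equiv$ denotes equality up to an error $\lesssim\nu^2Z(y)$, uniformly for $y$ near $b'$. By \eqref{eq:K}, \eqref{eq:pair} and \eqref{eq:norm} with $t=0$,
$$h^{-1}(2\pi h)^{d/2}g(y)\equiv\langle\psi,a_0e^{-f_0/h}\rangle .$$

We have $\langle\psi,(P-E)U\rangle=0$. The part of this integral outside $B$ is $\langle A(\mathbf 1_{\R^d\setminus B}\psi),U\rangle$. It is $\cO(e^{-c/h})Z(y)$, by Lemma~\ref{lem:comm} (i) on $\overline{B(b,\delta)}$ and the bound $|U|\le Ch^{-1}e^{-\Psi/h}$. So Proposition~\ref{pro:layer} and \eqref{eq:pair} give
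$$\langle\psi,a_0e^{-f_0/h}\rangle\equiv\langle\psi,\Theta\rangle .$$

Let $I$ be the arc $X([t_1/2,t_1])$ for $y=b'$. It is a compact arc of $\gamma$ before $b$. Let $u$ be a WKB function near $I$ as in the proof of Lemma~\ref{lem:arc}, supported in $B$. On $I$ we have $\psi-u=\cO_+(h^{1/2}\nu)$, and $\omega$ has order $h$ near $I$. Away from $I$, $e^{\Psi/h}\Theta$ is exponentially small by \eqref{eq:gauss}, provided that $y$ is close enough to $b'$. The bound on $\Theta$ in Proposition~\ref{pro:layer} thus gives
$$\langle\psi,\Theta\rangle\equiv\langle u,\Theta\rangle=-\int\zeta'(t)\langle u,\theta_t\rangle\,dt .$$

The integral $\langle u,\theta_t\rangle$ has phase $F=\varphi+f(t,\cdot)$. For $y=b'$, \eqref{eq:gauss} gives $F(x)\ge\varphi(b')+c|x-X(t)|^2$ on $\overline B$, with equality at $X(t)$. Hence, for $y$ near $b'$, $F$ has a unique minimum on $\overline B$, and it is nondegenerate.

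At this minimum $\nabla f=-\nabla\varphi$. So $q=W$, and $W(x_0)=0$ by \eqref{eq:cons}. The characteristic through the minimum is then a ray run backward, and $\nabla\varphi(x_0)$ points toward $y$. The minimum value is therefore $\varphi(x_0)+|y-x_0|=\varphi^0(y)$. Laplace's method gives
\begin{equation}\label{eq:lap}
\langle u,\theta_t\rangle=(2\pi h)^{d/2}(\beta(t,y)+\cO(h))e^{-\varphi^0(y)/h},
\end{equation}
with $\beta$ smooth. By \eqref{eq:reg} and \eqref{eq:rt},
$$h\partial_t\langle u,\theta_t\rangle=\langle u,R_t\rangle-\langle(P-E)u,\theta_t\rangle=\cO(h^{2+d/2})e^{-\varphi^0(y)/h}.$$
So $\beta=\beta(y)$ does not depend on $t$. Since $e^{-\varphi^0/h}\le Z$ by \eqref{eq:phi0}, we have shown that
$$|g-h\beta e^{-\varphi^0/h}|\lesssim h^{3/2}Z\qquad\text{near }b'.$$
Lemma~\ref{lem:int} with $\tau=0$ now gives \eqref{eq:g}.

(iii) \emph{The value of $\beta(b')$.} For $y=b'$, formula \eqref{eq:lap} and the independence of $t$ hold on every compact subinterval of $(0,t_1]$, by the same proof. Thus
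$$\beta(b')=W^{1/2}\alpha_L\,a\,(\det F'')^{-1/2}\quad\text{at }(t,X(t)),$$
and we may let $t\to0$. Differentiating the eikonal equations gives
$$\varphi''\nabla\varphi=-W\nabla W,\qquad f''\nabla f=-q\nabla q=\cO(\tau^2).$$
At $X(t)$, $W=q$ has order $\tau$. Also $\nabla\varphi=-\nabla f=n\mathbf e$, where $\mathbf e$ is the unit tangent of $\gamma$. Hence $F''\mathbf e=-W\nabla W/n+\cO(W^2)$.

So the tangential entry of $F''$ is $W(\kappa(b)+o(1))$, and its mixed entries are $\cO(W)$. As $\varphi$ is $C^2$, its normal block tends to the positive matrix $H+D^{-1}$. It follows that
$$\det F''=W\kappa(b)\det(H+D^{-1})(1+o(1)).$$
Since $a(t,X(t))\to D^{-(d+2)/2}$, we obtain from \eqref{eq:free}
\begin{equation}\label{eq:beta}
\beta(b')=\frac{\alpha_L(b)}{(\kappa(b)D^3\det(1+DH))^{1/2}}=\frac{\alpha_L(b')}{(\kappa(b)D^3)^{1/2}} .
\end{equation}

(iv) \emph{The solution after $b'$.} We now use case (II) of Sect.~\ref{sub:layer}, with a new $\delta$ so small that \eqref{eq:g} holds on $B(b',2\delta)$. We take $a_0=\chi_2\beta$, where $\chi_2\in C_c^\infty(B(b',\delta/2))$ equals $1$ near $b'$. The function $U$ is tame, because $f\ge\varphi$ by \eqref{eq:phi0} and Lemma~\ref{lem:excess} with $\Psi_1=\varphi$.

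Let $v=\chi_2\psi-hU$. Since $[A,\chi_2]\chi_1\psi=\chi_2g$, we have on $B(b',2\delta)$
$$(P-E)v=\chi_2(g-h\beta e^{-\varphi^0/h})+[A,\chi_2](1-\chi_1)\psi+h\Theta-hR .$$
Let $\gamma(s_0)$ be the point of the chord at distance $3\delta/2$ from $b'$. Let $\gamma(s_1)$ be any point slightly after $b'$. All four terms are $\cO_-(h\nu)$ on $\gamma([s_0,s_1])$. For the first this is \eqref{eq:g}. For the second it follows from \eqref{eq:ap2} and Lemma~\ref{lem:comm}. The third is negligible by \eqref{eq:gauss}, and the fourth is estimated in Proposition~\ref{pro:layer}. Hence Proposition~\ref{pro:prop} gives
\begin{equation}\label{eq:after}
\psi=hU+\cO_+(h\nu)\quad\text{at }\gamma(s_1).
\end{equation}

We evaluate $U$ near $\gamma(s_1)$ by Laplace's method in $t$. The phase is strictly convex in $t$, since $\partial_t^2f=\partial_tq>0$. Its critical point is given by $\partial_tf=-W(x_0)=0$. The corresponding characteristic is a ray, so $f=\varphi$ and $q=W$ there. Therefore
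\begin{equation}\label{eq:U}
hU=h^{1/2}(\bar a+\cO(h))e^{-\varphi/h},\qquad\bar a=a\,(2\pi/\partial_tq)^{1/2}\big|_{\partial_tf=0}.
\end{equation}

By \eqref{eq:tr}, $\partial_t(a^2)+\dv(a^2Y)=2e_0a^2$. The function $\partial_tf$ is constant along characteristics. So the same equation holds for $a^2\delta_0(\partial_tf)$, where $\delta_0$ is the Dirac mass. Integrating it in $t$, we get $\dv(\bar a^2\nabla\varphi/W)=2e_0\bar a^2$, which is the transport equation. Thus $\bar a/(W^{1/2}\alpha_L)$ is constant on $\gamma$ just after $b'$. By \eqref{eq:qt} and \eqref{eq:beta}, its limit at $b'$ is
$$\frac{\beta(b')}{\alpha_L(b')}\Big(\frac{2\pi}{\kappa(b')}\Big)^{1/2}=\Big(\frac{2\pi}{\kappa(b)\kappa(b')D^3}\Big)^{1/2}=h^{-1/2}T(b,b').$$
Together with \eqref{eq:after} and \eqref{eq:U}, this proves the proposition.
\end{proof}

\section{Completion of the proof of Theorem \ref{main}}\label{sec:end}
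Let $\psi_R=\psi_L\circ\iota$ and $w=\langle G_R\psi_L,\psi_R\rangle$. By tameness, $w$ and $\langle\psi_L,\psi_R\rangle$ are $\cO(h^{-C}e^{-S/h})$, and
$$(P-E)(\psi_L\pm\psi_R)=-G_R\psi_L\mp G_L\psi_R=\cO_{L^2}(h^{-C}e^{-(S-\epsilon)/h}).$$
Hence each of the two parity sectors of $\iota$ contains one of the two low eigenvalues in Lemma~\ref{lem:harm}. In its sector, this eigenvalue is at distance at least $ch$ from the rest of the spectrum. By the spectral theorem, it differs from the Rayleigh quotient of $\psi_L\pm\psi_R$ by $\cO(h^{-C}e^{-2(S-\epsilon)/h})$. That quotient equals $E\mp w$ up to an error of the same size. Thus
\begin{equation}\label{eq:split}
E_2-E_1=2|w|+\cO(e^{-3S/(2h)}).
\end{equation}

Let $\chi\in C_c^\infty(\{\varphi_R<3\epsilon\})$ equal $1$ near $\{\varphi_R\le2\epsilon\}$. Then $[A,\chi]\psi_L=(P-E)\chi\psi_L+G_R\psi_L$ and $\chi(P-E)\psi_R=0$. Therefore
$$e^{S/h}w=\big\langle e^{\Phi/h}[A,\chi]\psi_L,\ e^{(S-\Phi)/h}\psi_R\big\rangle .$$
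The second factor is $\cO(h^{-C})$ in $L^2$. By tameness and Lemma~\ref{lem:comm} (i), the first is exponentially small outside any neighborhood of the disjoint arcs $I_\gamma=\gamma([S-3\epsilon,S-2\epsilon])$.

Start from Lemma~\ref{lem:well} and apply Lemma~\ref{lem:arc} and Proposition~\ref{pro:jump} in turn. This shows that $\psi_L$ has coefficient $h^{-d/4}T_\gamma$ on $I_\gamma$, where
$$T_\gamma=\prod_{[b,b']\subset\gamma}T(b,b').$$
By Lemma~\ref{lem:comm} (ii) and \eqref{eq:reg},
$$h^{d/4}T_\gamma^{-1}[A,\chi]\psi_L=hW^{-1/2}\alpha_L(\nabla\varphi\cdot\nabla\chi)e^{-\varphi/h}+\cO_-(h^{1/2}\nu)\quad\text{on }I_\gamma .$$
There is no chord between $I_\gamma$ and $x_R$. So, by symmetry, on a neighborhood $\cN_\gamma$ of $I_\gamma$,
$$\big\|\omega^{1/2}e^{(S-\Phi)/h}\big(h^{d/4}\psi_R-W^{1/2}\alpha_Re^{-\varphi_R/h}\big)\big\|_{L^2(\cN_\gamma)}\lesssim h^{1/2}\nu .$$
If $\cN_\gamma$ is small enough, its contribution to $e^{S/h}w$ is therefore
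$$h^{-d/2}T_\gamma\Big(h\int_{\cN_\gamma}\alpha_L\alpha_R\,(\nabla\varphi\cdot\nabla\chi)\,e^{-\rho/h}dx+\cO(h^{1/2}\nu^2\ell^N)\Big).$$

We apply Laplace's method in the directions normal to $\gamma$. On $\gamma$, $\nabla\varphi\cdot\nabla\chi$ is $n$ times the derivative of $\chi$ in Euclidean arc length. Since \eqref{eq:C} is constant and $\chi$ goes from $0$ to $1$, the integral equals $\frac12C_\gamma h^{(d-1)/2}(1+\cO(h))$. As $\nu^2=h^{(d+1)/2}$, we conclude that
$$2w=h^{1/2}e^{-S/h}\sum_\gamma C_\gamma T_\gamma\big(1+\cO(h^{1/2}\ell^N)\big).$$
All the terms are positive, and Theorem~\ref{main} follows from \eqref{eq:split}.

For Corollary~\ref{cor}, equation \eqref{eq:alpha} reads $(\log(n\alpha_L^2))'=\Omega W_+/n$. Near $x_L=-x_*$ we have $n\alpha_L^2\sim\pi^{-1/2}\Omega^{3/2}|x-x_L|$. Evaluating \eqref{eq:C} at $x=0$, where $\alpha_L=\alpha_R$, we find $C_\gamma=2\pi^{-1/2}\Omega^{3/2}\Lambda$. The only chord is $[-b,b]$, and $T(-b,b)=(\pi h)^{1/2}/(2|V'(b)|b^{3/2})$. This gives the stated formula.\qed

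\begin{thebibliography}{CMS}
\bibitem[As]{As} S. Ashida, \emph{Molecular predissociation resonances below an energy level crossing}, arXiv:1707.07963.
\bibitem[CaSi]{CaSi} L. Caffarelli and L. Silvestre, \emph{An extension problem related to the fractional Laplacian}, Comm. Partial Differential Equations 32 (2007), 1245--1260.
\bibitem[CS]{CS} P. Cannarsa and C. Sinestrari, \emph{Semiconcave Functions, Hamilton--Jacobi Equations, and Optimal Control}, Birkh\"auser, 2004.
\bibitem[CMS]{CMS} R. Carmona, W. C. Masters and B. Simon, \emph{Relativistic Schr\"odinger operators: asymptotic behavior of the eigenfunctions}, J. Funct. Anal. 91 (1990), 117--142.
\bibitem[DS]{DS} M. Dimassi and J. Sj\"ostrand, \emph{Spectral Asymptotics in the Semi-Classical Limit}, London Math. Soc. Lecture Note Ser. 268, Cambridge University Press, 1999.
\bibitem[DR]{DR} A. Duraffour and N. Raymond, \emph{An example of accurate microlocal tunneling in one dimension}, arXiv:2407.03747.
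\bibitem[Ha]{Ha} E. M. Harrell, \emph{Double wells}, Comm. Math. Phys. 75 (1980), 239--261.
\bibitem[HP]{HP} B. Helffer and B. Parisse, \emph{Comparaison entre la d\'ecroissance de fonctions propres pour les op\'erateurs de Dirac et de Klein--Gordon. Application \`a l'\'etude de l'effet tunnel}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 60 (1994), 147--187.
\bibitem[HS]{HS} B. Helffer and J. Sj\"ostrand, \emph{Multiple wells in the semi-classical limit I}, Comm. Partial Differential Equations 9 (1984), 337--408.
\bibitem[KL]{KL} K. Kaleta and J. L\H{o}rinczi, \emph{Fall-off of eigenfunctions for non-local Schr\"odinger operators with decaying potentials}, arXiv:1503.03508.
\bibitem[KSS]{KSS} K. Kaleta, R. L. Schilling and P. Sztonyk, \emph{Decay of resolvent kernels and Schr\"odinger eigenstates for L\'evy operators}, arXiv:2502.20210.
\bibitem[KR]{KR} M. Klein and E. Rosenberger, \emph{Tunneling for a class of difference operators}, Ann. Henri Poincar\'e 13 (2012), 1231--1269.
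\bibitem[LL]{LL} E. H. Lieb and M. Loss, \emph{Analysis}, 2nd ed., American Mathematical Society, 2001.
\bibitem[Se1]{Se1} E. Servat, \emph{A formal computation of the splitting for the Klein--Gordon operator}, C. R. Math. Acad. Sci. Paris 338 (2004), 657--660.
\bibitem[Se2]{Se2} E. Servat, \emph{Le splitting pour l'op\'erateur de Klein--Gordon: une approche heuristique et num\'erique}, Canad. J. Math. 59 (2007).
\bibitem[Si]{Si} B. Simon, \emph{Semiclassical analysis of low lying eigenvalues, II. Tunneling}, Ann. of Math. 120 (1984), 89--118.
\end{thebibliography}
\end{document}
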